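# An entropic barrier in the coarsening of weakly-interacting breathers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The breathers of the Discrete NonLinear Schrödinger (DNLS) equation can be mimicked by a partial exclusion process in which a breather of height $h$ is coupled to the background with strength $h^{-\beta}$. A diffusive argument predicts that coarsening over a length $N$ takes a time $N^\zeta$, with $\zeta=\max(3,2+\beta)$. We determine the exponent rigorously for the full microscopic process on a ring, starting from any number of breathers between $2$ and $N/\ln^3N$. It equals $3$ for $\beta\le1$, but $3(1+\beta)/2$ for $\beta>1$. The additional slowing down is due to a noise-induced drift that protects the smaller breathers. We also prove that the value $2+\beta$ is correct for a modified rule in which this drift is absent.

## 1. Introduction

The DNLS equation
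$$i\dot z_x=-2|z_x|^2z_x-(z_{x+1}+z_{x-1})\tag{1}$$
conserves energy and mass. Above a critical energy density it develops localized excitations, called breathers [3]. Entropy favours a single breather on an infinite-temperature background [4], but states with many breathers persist for extremely long times [5], an effect later attributed to an adiabatic invariant [6].

To study this slow relaxation, Iubini, Politi and Politi introduced a partial exclusion process (PEP) [2]. Breathers are columns of particles, which exchange mass through a background obeying the exclusion rule. In [1] the same authors imitated the weak coupling of tall breathers by accepting a move that involves a breather of height $h$ with probability $h^{-\beta}$. They estimated the lifetime of two breathers at distance $L$ as $L^\zeta$, and inferred the coarsening law $L(t)\sim t^{1/\zeta}$, with
$$\zeta=\max(3,\,2+\beta).\tag{2}$$
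Their argument treats each height as an unbiased random walk.

To our knowledge, (2) has been neither proved nor questioned since. Comparable scaling arguments exist for the zero-range process [7]. The rigorous results on coarsening closest to ours concern other models, with a fixed number of sites [8] or finitely many condensates [9]. For the DNLS itself, rigorous bounds have been obtained on the equilibration time of a Brownian motion on the microcanonical surface, where the slow step is the displacement of a single condensate [10].

Here we prove that (2) fails for $\beta>1$ and find the correct exponent. Take a ring of $N$ sites with $n_0$ equally spaced breathers of height $\lfloor kN/n_0\rfloor$, where $k>0$ is fixed and $2\le n_0\le N/\ln^3N$. The background is half filled, uniformly at random. Let $\tau$ be the time at which only one breather is left. Our main result is that, for every $\delta>0$,
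$$\mathbb P\big(N^{\zeta-\delta}\le\tau\le 2N^\zeta\ln^3N\big)\to1\qquad(N\to\infty),\tag{3}$$
with
$$\zeta=\begin{cases}3&0\le\beta\le1,\\[2pt] \tfrac32(1+\beta)&\beta>1.\end{cases}\tag{4}$$
For $n_0=2$, $\tau$ is the two-breather lifetime estimated in [1]. For large $n_0$ it is the duration of the whole coarsening process, which a law $L(t)\sim t^{1/\zeta}$ would end at $t\sim N^\zeta$. The upper bound holds for every initial configuration with the same mass and no adjacent breathers.

We also consider a *symmetric rule*, in which the two transitions $h\leftrightarrow h+1$ are accepted with the same probability. For that rule we prove (3) with the exponent (2), for all $\beta$.

The proofs build on the entropy method of Guo, Papanicolaou and Varadhan [11], on path comparison [12], on discrete Hardy inequalities [13], and on Kohn and Otto's idea of bounding transport by dissipation [14]. The only result used without proof, apart from elementary inequalities, is Gross's logarithmic Sobolev inequality [15].

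In section 2 we define the model, explain the barrier and derive an entropy balance. Section 3 deals with the background. The upper and lower bounds in (3) are proved in sections 4 and 5, and section 6 lists what remains open. Four estimates are derived in the appendices.

## 2. The model and its entropy balance

Site $x$ holds $c_x$ particles. The total mass is $M$, and the excess $\Delta=M-N/2$ satisfies $\Delta/N\to k$. A site with $c_x\ge2$ is a breather, of height $h_x=c_x$. The breathers form a set $S$ of $n$ sites, no two of them adjacent.

A particle may jump from $x$ to a neighbour $y$ if $c_x\ge1$ and $c_y\neq1$. We work in continuous time, with the following rates $r$:

- a jump between background sites has rate $1/2$;
- an emission from a breather of height $h$ has rate $h^{-\beta}/2$;
- a capture by a breather of height $h$ has rate $h^{-\beta}/2$ under the original rule, and $(h+1)^{-\beta}/2$ under the symmetric rule.

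An emission at $h=2$ is irreversible, and we call it a *death*. All other moves satisfy detailed balance with respect to
$$\pi(c)=2^{-N}\prod_{x\in S}N^{-p}h_x^{\,b},\tag{5}$$
where $b=\beta$ for the original rule and $b=0$ for the symmetric one. The factor $N^{-p}$, with $p=2\beta+10$, is for convenience and ensures $\sum_c\pi(c)\le2$.

The weight $h^b$ explains (4) qualitatively; this paragraph is heuristic and is not used below. Two breathers of height of order $N$ exchange particles at rate $N^{-\beta}$ when $\beta>1$, so their heights change appreciably in a time $N^{2+\beta}$. However, the smaller height moves in the potential $-b\ln h$, a noise-induced effect of the kind reviewed in [16]. For $b>1$ it reaches a level $h\ll N$ only once in $(N/h)^{b-1}$ attempts. It needs to reach $h\sim\sqrt N$, where a fluctuation of the background can swallow it. Hence $\tau\sim N^{2+\beta}N^{(b-1)/2}$, which is (4) for $b=\beta$.

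We therefore distinguish the *diffusive regime* $b\le1$ from the *barrier regime* $b=\beta>1$. Set
$$\ell=\ln N,\qquad R=N^{\max(1,\beta)},\qquad\theta=1+\max(1,\beta)+\max(1,b).$$
In the diffusive regime the claimed exponent is $\zeta=\theta$. Throughout, $N$ is large and $t\le N^{\zeta+1}$. The constants $C$, and those implied by $\lesssim$, do not depend on $N$, $n_0$ or $t$.

Let $\mu(c)=\mathbb P(c(t)=c,\ \tau>t)$, and let $\langle\cdot\rangle$ denote summation against $\mu$. With $f=\mu/\pi$ and $v=\sqrt f$, define the entropy and the dissipation
$$G=\langle\ln f\rangle,\qquad D=\sum_{c\to c'}\pi(c)\,r\,[v(c)-v(c')]^2 .\tag{6}$$
In $D$ the sum runs over all allowed moves, and $v(c')$ is replaced by $0$ for a death. Since $f\ln f\ge-1/e$, we have $G\ge-1$.

For a breather $x$, put
$$Y_x=\sum_{z\ne x}(c_z-\tfrac12)=\Delta+\tfrac12-h_x,\qquad X_x=\sum_{z\ne x}e^{2\pi iz/N}(c_z-\tfrac12).$$
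When $x$ is the only breather, let $Q=(Y_x^2+|X_x|^2)/(3N)$. This measures how atypical the background is, and in expectations it is evaluated at time $\tau$. The entropy balance reads
$$\dot G\le-D-\frac{d}{dt}\mathbb E[Q;\tau\le t]+CN^{1-p}.\tag{7}$$

To prove it, note that for $t>0$ all reachable configurations have $\mu>0$, and consider the three kinds of move.

A pair of mutually reverse moves contributes $-\pi r\,(f-f')\ln(f/f')\le-4\pi r\,(v-v')^2$, where primes refer to $c'$.

A death that leaves at least two breathers contributes $\mu(c)r\ln(f'/f)\le-2\mu(c)r+e\,\pi(c)rf'$. Here $\pi(c)r\le N^{-p}\pi(c')$, and at most $2N$ deaths lead to a given $c'$. The positive terms thus add up to at most $CN^{1-p}$.

The last death contributes $-\mu(c)r(\ln f+1)\le-\mu(c)r(2+Q)+\pi(c)re^{Q}$. For independent fair occupations, $Y_x$, $\operatorname{Re}X_x$ and $\operatorname{Im}X_x$ are sub-Gaussian with variance parameter $N/4$. By Hölder's inequality the mean of $e^Q$ is then at most $\sqrt2$, so the positive terms again add up to at most $CN^{1-p}$. This proves (7).

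With $B(t)=G(t)+2$, integration gives, for $t<t'$,
$$\int_t^{t'}D\,ds+\mathbb E[Q;\,t<\tau\le t']\le B(t).\tag{8}$$

## 3. Relaxation of the background

A *sector* is the set of configurations with a given $S$. Formulas (9)–(12) hold in each sector, with $\mu$ and $D$ restricted to it, so the sites appearing in them may depend on $S$.

Let $I$ be an arc joining two sites $a$ and $a'$. If $c_a\ge1$ and $c_{a'}\ne1$, let $c^{aa'}$ be obtained by transferring a particle from $a$ to $a'$. Write $\nabla_{aa'}v=v(c)-v(c^{aa'})$, the second term being dropped if $c_a=2$. The resistance of the arc is
$$R_I=|I|+\sum_{y\in S\cap I}h_y^\beta\lesssim R .$$
Let $w\ge0$ be a function of the heights that changes by a bounded factor when the heights in $I$ change by one unit. Let $D_I[w]$ be the part of $D$ due to the bonds of $I$, each term being multiplied by $w$. Appendix A shows that
$$\sum_c\frac{w\,\pi}{R_I}(\nabla_{aa'}v)^2\lesssim D_I[w].\tag{9}$$

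Suppose that $w$ is an indicator function, and that $\psi$ vanishes where $w=0$ or $c_a=2$. Writing $f-f'=(v-v')(v+v')$, we get for every $\Lambda>0$
$$\Big|\sum_c\psi\,\pi\,\nabla_{aa'}f\Big|\le\Lambda D_I[w]+\frac C\Lambda\sum_c\psi(c)^2R_I(c)\,[\mu(c)+\mu(c^{aa'})].\tag{10}$$
We take $w=1$ unless stated otherwise.

Now let $A$ be a set of $g$ background sites holding $K$ particles, let $u=K/g-1/2$, and let $y$ be a breather. If $\psi$ depends only on $K$ and on heights other than $h_y$, a change of variables gives
$$\frac1g\sum_{a\in A}\sum_c\psi\,\pi\,\nabla_{ay}f=\Big\langle\psi(K)(\tfrac12+u)-\psi(K+1)(\tfrac12-u)\rho_y\Big\rangle .\tag{11}$$
Here $\rho_y=(1-1/h_y)^b$ for $h_y\ge3$, and $\rho_y=0$ for $h_y=2$.

Choose $\psi=\chi u_+$, where $\chi$ is $1$ or the indicator of an event involving another height. The right side of (11) is at least $\langle\chi(2u_+^2-1/g)\rangle$. Using (10) with $\Lambda$ a large multiple of $R$, we obtain
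$$\langle\chi u_+^2\rangle\lesssim RD+\langle\chi\rangle/g .\tag{12}$$
Thus the background cannot be supersaturated without dissipating.

More is true: when the dissipation is small, the entropy is at most of order $\ln N$ per breather. Precisely, Appendix B shows that
$$G\lesssim NR\,D+\ell\,\langle n\rangle .\tag{13}$$

## 4. Death of the breathers

A state with several breathers must dissipate. In both regimes,
$$D\gtrsim\frac{\langle n^{1+\theta}\rangle}{N^\theta\,\ell}.\tag{14}$$

To see this, fix a sector and two consecutive breathers $x,y$, joined by the arc $I$. Freeze everything except the way $h_x+h_y$ is divided between them, and label the configurations by $h=h_x$. Then
$$v(h)=\sum_{i=2}^h\nabla_{xy}v(i),\qquad \frac{\pi(h)}{\pi(i)}\le\Big(\frac hi\Big)^b\quad(i\le h).$$
By the Cauchy–Schwarz inequality,
$$\pi(h)v(h)^2\le\sum_{i\le h}(h/i)^b\ \sum_i\pi(i)\,(\nabla_{xy}v(i))^2 .$$
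Take $H=8M/n+8N/n$. If $|I|\le H$ and $h_x+h_y\le H$, then $R_I\lesssim H^{\max(1,\beta)}$. Summing over $h$ and using (9) gives, for such an arc,
$$\mu(h_x+h_y\le H)\lesssim H^\theta\ell\,D_I[1].$$
In every configuration, at least half of the $n$ arcs satisfy both conditions. The arcs have no bond in common, and (14) follows.

In the barrier regime (14) is not sharp when $n$ is small, because it ignores the ability of a long channel to swallow a breather. Appendix C includes this effect and gives
$$D\gtrsim\frac{\langle n^{(3+\beta)/2}\rangle}{N^{3(1+\beta)/2}}\qquad(b=\beta>1).\tag{15}$$

By Jensen's inequality, both bounds have the form $D\gtrsim\langle n\rangle^{1+\sigma}/\Theta$. Combining this with (7) and (13), we have whenever $G\ge1$
$$-\dot G\gtrsim\min\Big\{\frac G{NR},\ \frac{(G/\ell)^{1+\sigma}}\Theta\Big\},$$
the error $N^{1-p}$ being negligible in comparison. For any initial state $G(0)\lesssim N\ell$. Therefore $G$ falls below any level $G_*\ge1$ within a time $C(NR\ell+\Theta\ell^{1+\sigma}G_*^{-\sigma})$, and stays below it. For $t\ge t_0=CNR\ell$ it follows that
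$$B(t)\lesssim1+\ell\,(\Theta\ell/t)^{1/\sigma}.\tag{16}$$
In particular,
$$B(t)\lesssim1+\ell^2Nt^{-1/\theta},\tag{17}$$
and, in the barrier regime,
$$B(t)\lesssim1+\ell^2(N^\zeta/t)^{2/(1+\beta)}.\tag{18}$$

Use (14) in the diffusive regime and (15) in the barrier regime, so that $\Theta\le N^\zeta\ell$. At $t=N^\zeta\ell^3$, (16) gives $B(t)\lesssim\ell$. Since $\langle n\rangle$ is nonincreasing, (8) shows that at time $2t$
$$\langle n\rangle^{1+\sigma}\lesssim\Theta B(t)/t\lesssim1/\ell .$$
As $\mathbb P(\tau>2t)\le\langle n\rangle$, the upper bound in (3) is proved.

## 5. Survival of the breathers

From now on the initial state is the array described in section 1, for which $B(0)\lesssim n_0\ell$. We first bound the speed at which mass can be concentrated, and then show that the barrier delays the last death further.

**Concentration of the mass.** Define
$$\Phi=\frac1N\Big|\sum_ze^{2\pi iz/N}c_z\Big|\quad(\beta\le1),\qquad\Phi=\frac1N\sum_{x\in S}\Big(h_x-\frac{2\Delta}3\Big)_+\quad(\beta>1).\tag{19}$$
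Initially $\mathbb E\Phi\lesssim N^{-1/2}$. In the first case the contributions of the equally spaced breathers cancel, and in the second $\Phi=0$.

At time $\tau$, either $\Phi\ge\Delta/(6N)$ or $Q\gtrsim N$. By (8), the latter has probability at most $CB(0)/N\to0$. It is therefore enough to show that $\mathbb E\Phi(c(t\wedge\tau))\to0$.

In every configuration,
$$\sum_{c'}r\,[\Phi(c')-\Phi(c)]^2\lesssim\frac1{N^2R}.$$
Indeed, for $\beta\le1$ the total rate is at most $N$, and a move changes $\Phi$ by at most $2\pi/N^2$. For $\beta>1$ only a bounded number of breathers matter, each with rates $O(N^{-\beta})$, and a move changes $\Phi$ by at most $1/N$.

Pairing reverse moves and applying the Cauchy–Schwarz inequality, we find that $\mathbb E\Phi(c(t\wedge\tau))$ grows at rate at most $C\sqrt{D/(N^2R)}$. To integrate this, use (8) on $[0,t_0]$, and (8) with (17) on the intervals $[2^jt_0,2^{j+1}t_0]$. For $t\le N^\theta$ the result is
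$$\mathbb E\Phi(c(t\wedge\tau))\lesssim N^{-1/2}+\Big(\frac{n_0\ell^2}N\Big)^{1/2}+\Big(\frac{\ell^2\,t^{1-1/\theta}}{NR}\Big)^{1/2}.\tag{20}$$

In the diffusive regime $NR=N^{\theta-1}$, and the right side tends to zero at $t=N^\theta/\ell^4$. This completes the proof of (3) for $\beta\le1$, and for the symmetric rule with any $\beta$.

In the barrier regime $\theta=1+2\beta$. Define $t_1$ by $t_1^{1-1/\theta}=NR/\ell^3$. Then (20) tends to zero at $t_1$, and so does $\mathbb P(\tau\le t_1)$. By (17) and (18), for $t_1\le s\le N^\zeta$,
$$B(s)\le\bar B(s):=C\ell^4\min\big\{N^{(\beta-1)/(2\beta)},\ (N^\zeta/s)^{2/(1+\beta)}\big\}.\tag{21}$$

**Crossing the barrier.** Before the last death, one breather $x$ must collect nearly all the excess mass, so that $Y_x$ becomes small. We show that $Y_x$ is repelled from zero as long as another breather is alive, however many there are.

Fix a small $\varepsilon>0$, on which constants may now depend, and put
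$$\gamma=\beta(1-2\varepsilon)-1-\varepsilon>0,\qquad Y_*=\min(\Delta/5,\,N/8),\qquad \phi(Y)=\min\{1,(2-2Y/Y_*)_+\}.$$
For a threshold $W$ with $N^{1/2+\varepsilon}\le W\le N^{3/4+\varepsilon}$, let $F_W(Y)=1$ for $Y<0$, and otherwise
$$F_W(Y)=\min\Big\{1,\ W^\gamma\sum_{j\ge1}(Y+j)^{-1-\gamma}\phi(Y+j)\Big\}.$$
This is a cut-off version of $(W/Y)^\gamma$. It increases with $W$, equals $1$ for $Y\le W/C$, and vanishes for $Y\ge Y_*$. Set $\Psi_W=\sum_{x\in S}F_W(Y_x)$. Only heights above $4\Delta/5$ contribute, so $\Psi_W\lesssim\Phi$. Appendix D shows that
$$\frac d{dt}\,\mathbb E\Psi_W(c(t\wedge\tau))\lesssim\Big[\Big(\frac WN\Big)^\gamma+\frac1W\Big]D+\Big(\frac WN\Big)^\gamma N^{-2-\beta}.\tag{22}$$

Divide the time after $t_1$ into intervals $(s,2s]$, with $s=2^jt_1$, and on each of them take $W^2=N^{1+2\varepsilon}\bar B(s)$. This is admissible because $1\le\bar B\le N^{1/2}$. We follow the mean of $\Psi_W$, freezing both the configuration and $W$ at time $\tau$. This mean tends to zero at $t_1$, and changing interval cannot raise it, since $W$ does not increase.

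If $\tau\in(s,2s]$, then at time $\tau$ either $\Psi_W=1$ or $Q\gtrsim W^2/N$. By (8), the second event has probability at most $CN^{-2\varepsilon}$. Integrating (22) with the help of (8), we obtain
$$\mathbb P(\tau\le N^{\zeta-\delta})\lesssim o(1)+\sum_{s\le N^{\zeta-\delta}}\Big[N^{-2\varepsilon}+\frac{\bar B}W+\Big(\frac WN\Big)^\gamma\Big(\bar B+\frac s{N^{2+\beta}}\Big)\Big].$$

The sum has $O(\ell)$ terms. In each of them $\bar B/W\le N^{-1/4}$ and $(W/N)^\gamma\le N^{2\beta\varepsilon}(\bar B/N)^{(\beta-1)/2}$. The two alternatives in (21) give, respectively,
$$\Big(\frac{\bar B}N\Big)^{\frac{\beta-1}2}\bar B\lesssim\ell^CN^{-\frac{(\beta-1)^2}{4\beta}},\qquad\Big(\frac{\bar B}N\Big)^{\frac{\beta-1}2}\frac s{N^{2+\beta}}\lesssim\ell^C\Big(\frac s{N^\zeta}\Big)^{\frac2{1+\beta}}.$$
For $\varepsilon$ small enough, depending on $\beta$ and $\delta$, the sum tends to zero. This completes the proof of (3) and (4).

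## 6. Conclusions

With the coupling $h^{-\beta}$ evaluated at the current height, the PEP completes its coarsening in a time $N^{3+o(1)}$ for $\beta\le1$, and $N^{3(1+\beta)/2+o(1)}$ for $\beta>1$. For instance, $\beta=2$ gives the exponent $9/2$ rather than $4$, and $\beta=3$ gives $6$ rather than $5$. The numerical tests of [1] concern the diffusion constant of the heights, not the lifetime, so they do not conflict with this result.

The original and symmetric rules have rates that differ by a relative amount of order $1/h$, yet their exponents differ for every $\beta>1$. The decay of the coupling with height is therefore not enough to fix the coarsening exponent. One must also know the statistical weight that the coupling assigns to a breather.

We have defined $\zeta$ through the time needed to coarsen over the whole ring. We have not determined the breather density of an infinite chain at a given time, nor the logarithmic corrections to $\tau$. Whether a similar barrier appears in the models of [1] with two conservation laws is also open.

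## Appendix A. Transfer of a particle along an arc

We join $c$ to $c^{aa'}$ by allowed moves inside $I$. Call two background sites consecutive if they are neighbours or are separated by one breather. If their occupations differ, they can be exchanged by one jump in the first case, and by a capture followed by an emission in the second. The exchange of any two background sites of $I$ is the usual product of consecutive exchanges, there and back. This covers the case where $a$ and $a'$ are both background sites.

If exactly one of them is a breather, exchange the other with the neighbour of that breather in $I$, perform the emission or capture, and exchange back. If both are breathers, let $z$ be the neighbour of $a$ in $I$. Transfer $a\to z$ and then $z\to a'$ if $z$ is empty, and use the opposite order if $z$ is occupied. If a death occurs, stop there.

Along this path each bond is used a bounded number of times. At any step only a bounded number of heights differ from their initial values, each by one unit. Hence $\pi$, $w$ and the rates change by bounded factors, and $\sum_{\rm steps}1/r\lesssim R_I$. By the Cauchy–Schwarz inequality,
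$$(\nabla_{aa'}v)^2\lesssim R_I\sum_{\rm steps}r\,(v-v')^2 .$$
Exchanges are bijections, so a given move belongs to the paths of a bounded number of configurations $c$. Summing over $c$ gives (9).

## Appendix B. Entropy of the background

Fix a sector, of total probability $m$. Let $\nu(\eta)$ be the marginal of $\mu$ on the occupations $\eta$ of the $g=N-n$ background sites. Since $\mu(c)\le\nu(\eta)$ and $m\le1$, the contribution of the sector to $G$ is at most
$$\sum_\eta\nu\ln(2^g\nu/m)+Cmn\ell .$$
If $n\ge\Delta/8$, the sum is at most $mN\ln2\lesssim mn$, and we are done.

Otherwise we use Gross's inequality [15]. It states that, for any nonnegative $\nu$ of mass $m$ on $\{0,1\}^g$,
$$\sum_\eta\nu\ln(2^g\nu/m)\le\sum_a\sum_{\eta:\,\eta_a=1}\Big(\sqrt{\nu(\eta)}-\sqrt{\nu(\eta^a)}\Big)^2,\tag{B.1}$$
where $\eta^a$ is $\eta$ with site $a$ emptied.

The total height $\Sigma$ of the breathers is determined by $\eta$. The terms with $\Sigma<\Delta/2$ add up to at most $N\mu(\Sigma\le\Delta/2+1)$. On that event the whole background has $u\gtrsim1$, so (12) bounds these terms by $C(NRD+m)$.

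For $\Sigma\ge\Delta/2$, write
$$\nu(\eta)=\sum_{c,\,y}\frac{h_y-1}{\Sigma-n}\,\mu(c),\qquad\nu(\eta^a)=\sum_{c,\,y}\frac{h_y-1}{\Sigma+1-2n}\,\mu(c^{ay}),$$
where $c$ runs over the configurations with background $\eta$, and $y$ over $S$. Both denominators are of order $N$, and their ratio is $1+O(n/N)$. Also $\pi(c^{ay})/\pi(c)=1+O(1/h_y)$. The triangle inequality for the Euclidean norm gives
$$\Big(\sqrt{\nu(\eta)}-\sqrt{\nu(\eta^a)}\Big)^2\lesssim\sum_{c,\,y}\frac{h_y}N\Big[\pi\,(\nabla_{ay}v)^2+\Big(\frac{n^2}{N^2}+\frac1{h_y^2}\Big)\mu(c)\Big].$$
Apply (9) with $w=h_y/N$, and use $\sum_yh_y\le M$. After summing over $\eta$, each site $a$ contributes at most $C(RD+mn/N)$. Summing over $a$ and over sectors proves (13).

## Appendix C. A breather next to a long channel

Let $b=\beta>1$, and fix a sector of probability $m$. Choose a breather $x$ bordering the longest channel. Let $A$ consist of the $g=\lfloor(N-n)/n\rfloor$ sites of that channel nearest to $x$, so that $g$ is of order $N/n$. If $g$ is below a fixed constant, the sector bound behind (14) is already stronger than (15). We may thus assume that $g$ is large. Put $h_0=\lceil\sqrt g\,\rceil$ and $H=C_0M/n$, with $C_0$ a large constant.

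*Step 1: $x$ and some partner are not too tall.* Take $\psi(h_x)=\min\{1,(h_x-2)/H\}$. For any other breather $y$,
$$\sum_c\psi\pi\nabla_{xy}f=\Big\langle\psi(h_x)-\psi(h_x+1)\Big(1+\frac1{h_x}\Big)^\beta\rho_y\Big\rangle\ge\Big\langle\frac{\psi(h_x)}{h_y}\Big\rangle-\frac{Cm}H,$$
because $\rho_y\le1-1/h_y$ and $\psi(h+1)(1+1/h)^\beta\le\psi(h)+C/H$. By (10) with $\Lambda=RH$, the left side is at most $RHD+Cm/H$. These constants do not depend on $C_0$.

The average of $1/h_y$ over $y\ne x$ is at least $n/(2M)$. For $C_0$ large we therefore get $\mu(h_x\ge H+2)\le m/4+CRH^2D$. By mass conservation, some $y\neq x$ has $\mu(h_y>H)\le m/4$. For this $y$,
$$m\le2\mu(h_x+h_y\le3H)+CRH^2D .\tag{C.1}$$

*Step 2: descent to height $2h_0$.* Vary only the division of $h_x+h_y$, as in section 4. For $h_0<i\le2h_0<h$,
$$\pi(h)v(h)^2\le2\Big(\frac hi\Big)^\beta\pi(i)v(i)^2+2\sum_{j>h_0}\Big(\frac hj\Big)^\beta\sum_j\pi(j)(\nabla_{xy}v(j))^2 .$$
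Average over $i$, sum over $h\le3H$, and use (9) together with $\sum_{j>h_0}j^{-\beta}\lesssim h_0^{1-\beta}$. With $\chi$ the indicator of $h_x\le2h_0$, we find
$$\mu(h_x+h_y\le3H)\lesssim(H/h_0)^{1+\beta}\,\big[\langle\chi\rangle+gRD\big].\tag{C.2}$$

*Step 3: there is room in the channel.* By (12) and Chebyshev's inequality, for a large constant $C_1$,
$$\langle\chi\rangle\le2\mu\big(h_x\le2h_0,\ K\le g/2+C_1\sqrt g\big)+CgRD .\tag{C.3}$$

*Step 4: the channel swallows the breather.* Freeze everything outside $A\cup\{x\}$, so that $h_x+K$ is constant. Let $q(i)$ be the $\mu$-mass of the configurations with $h_x=i$, let $K_i$ be the corresponding value of $K$, and set $q(1)=0$. Starting from the event in (C.3) and lowering $h_x$, we always have $K_i\le g/2+C\sqrt g\le2g/3$. Define
$$e(i)=\frac1{g-K_i}\sum_{a\in A}\ \sum_{c:\,h_x=i,\ c_a=0}\pi\,(\nabla_{xa}v)^2 .$$
The triangle inequality gives
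$$\sqrt{q(i)}\le\Big[\frac{K_i+1}{g-K_i}\Big(\frac i{i-1}\Big)^\beta q(i-1)\Big]^{1/2}+\sqrt{e(i)} .$$
The factors $(K_i+1)/(g-K_i)$ are at most $1+C/\sqrt g$, so any product of at most $2h_0$ of them is bounded. Iterating, and using $\sum_i i^{-\beta}<\infty$, we obtain $q(h)\lesssim h^\beta\sum_{i\le h}e(i)$.

The arcs from $x$ to the sites of $A$ have resistance at most $C(g+h_0^\beta)$. By (9), the probability on the right of (C.3) is therefore at most
$$Ch_0^{1+\beta}(g+h_0^\beta)D\lesssim gRD .$$

Combining (C.1)–(C.3) yields $m\lesssim R\,(g^{(3+\beta)/2}+g^2)D$. Since $R=N^\beta$ and $g\lesssim N/n$, summing over sectors gives (15).

## Appendix D. Drift of a dominant breather

Let $\psi_W(Y)=F_W(Y-1)-F_W(Y)$ and $\lambda=(1+\gamma)/Y$. By construction, $\psi_W$ vanishes unless $W/C<Y<Y_*$, and in that range
$$0\le\psi_W(Y)\le W^\gamma Y^{-1-\gamma},\qquad\psi_W(Y+1)\ge(1-\lambda)\psi_W(Y)-CW^\gamma N^{-2-\gamma}.$$
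A capture by $x$ lowers $Y_x$ by one, an emission raises it by one, and no other move changes it. With $\omega_x=h_x^{-\beta}\psi_W(Y_x)$, the left side of (22) is thus at most
$$\frac12\sum_x\sum_{a=x\pm1}\big\langle\omega_x\,[c_a-(1-\lambda)(1-c_a)]\big\rangle+C(W/N)^\gamma N^{-2-\beta}.\tag{D.1}$$

Fix a sector, a breather $x$ and a neighbour $a$, and drop the index $x$. Let $A$ be the whole background, so that $g\ge N/2$, and let $\xi=g/2-K=-gu$ be its deficit. Then
$$\sum_{y\in S,\ y\ne x}(h_y-\tfrac12)=Y+\xi .\tag{D.2}$$
In particular $\xi>-Y$, and so $u\le1/4$ wherever $\omega\neq0$.

We modify the bracket in (D.1) in two ways, using arcs that avoid $x$.

First we replace $c_a$ by $\frac12+u$. The error is the average, over background sites $a'$, of $\sum_c\omega(2-\lambda)\pi\nabla_{aa'}f$.

Next we choose any breather $y\ne x$, which exists before time $\tau$, and subtract (11) with
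$$\psi=\omega\,[1-\kappa(\xi)],\qquad\kappa(\xi)=\min\{1,\ \xi_+^2/(\varepsilon Y)^2\}.$$

Apply (10) to both modifications, with $w$ the indicator of $h_x\ge\Delta/2$. The corresponding term of (D.1) is then at most
$$\langle\omega Z\rangle+2\Lambda D[w]+\frac C\Lambda\langle\omega^2R'\rangle,\tag{D.3}$$
where $D[w]$ includes all bonds, $R'=N+\sum_{z\in S,\,z\ne x}h_z^\beta$, and
$$Z=\kappa(\tfrac12+u)+(\tfrac12-u)\big[(1-\kappa_-)\rho_y-1+\lambda\big],\qquad\kappa_-=\kappa(\xi-1).$$

If $\kappa_-<1$, then (D.2) gives $h_y\le(1+\varepsilon)Y+2$, and hence $\rho_y\le1-\beta(1-2\varepsilon)/Y$. By the choice of $\gamma$, in all cases
$$Z\le2u\kappa+(\tfrac12-u)\Big[\kappa-\kappa_-+\frac{\beta\kappa}Y-\frac\varepsilon Y\Big].$$
For $\xi\le0$ this is at most $-\varepsilon/(4Y)$. For $\xi>0$ we have $\kappa-\kappa_-\le2\kappa/\xi$, and so
$$Z\le\kappa\Big(-\frac{2\xi}N+\frac2\xi+\frac\beta Y\Big)-\frac\varepsilon{2Y}.$$
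Recall that $Y\gtrsim N^{1/2+\varepsilon}$. If $\xi\ge2\sqrt N$, the parenthesis is at most $-\xi/N$. If $\xi<2\sqrt N$, then $\kappa(2/\xi+\beta/Y)=o(1/Y)$. Therefore, for every $\xi$,
$$Z\le-\frac\varepsilon{4Y}-\frac{\kappa\,\xi}N .\tag{D.4}$$

It remains to absorb the last term of (D.3). By (D.2), and because $\kappa=1$ for $\xi\ge\varepsilon Y$, we have $R'\lesssim N+Y^\beta+N^{\beta-1}\kappa\xi$. Moreover $\omega\lesssim N^{-\beta}(W/Y)^\gamma/Y$ and $\gamma\le\beta-1$, so that
$$\omega R'\lesssim\Big(\frac WN\Big)^\gamma\frac1Y+\frac1W\,\frac{\kappa\,\xi}N .$$
Take $\Lambda$ to be a large multiple of $(W/N)^\gamma+1/W$. By (D.4), the first and last terms of (D.3) then have a nonpositive sum. Finally, each configuration contains a bounded number of breathers with $h_x\ge\Delta/2$, so the terms $D[w]$ add up to at most $CD$. This proves (22).
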